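# The chromatic number of the preferential attachment graph is not always $m+1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lichev (arXiv:2008.00871) states that $\chi(PA_t(m,\delta))\to m+1$ almost surely, for every $m\ge1$ and $\delta\in(-m,0)$. This statement is false, so it has no proof at full strength. For example, with probability at least $0.9$, all the graphs $PA_t(10^4,-1)$ are $9600$-colourable. We give a short proof of the statement when $(m-1)(m+\delta)\le m$. We also show that this range is asymptotically best possible: for large $m$, the statement fails once $m+\delta\ge1+(1+o(1))/\log m$. The proofs use only textbook probability.

## 1. Introduction

Fix an integer $m\ge1$ and a real $\delta>-m$. The multigraph $G_t=PA_t(m,\delta)$ has vertex set $[t]=\{1,\dots,t\}$. The graph $G_1$ has no edges, and in $G_2$ vertex $2$ sends $m$ edges to vertex $1$. Each vertex $t\ge3$ sends $m$ edges, one after another. Each edge lands on $i<t$ with probability proportional to the current degree of $i$ plus $\delta$. This is the model of [3, 6]. Throughout, logarithms are natural, and
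$$a=m+\delta>0,\qquad \alpha=\frac{a}{m+a}.$$

Greedy colouring in order of arrival gives $\chi(G_t)\le m+1$. Since the graphs increase with $t$, the limit
$$\chi_\infty=\lim_{t\to\infty}\chi(G_t)=\max_t\chi(G_t)$$
exists.

### Previous results

Kovalenko [5], as quoted in [6], proved that $\chi(G_t)\ge m/((4+\varepsilon)\log m)$ asymptotically almost surely when $m\ge m(\varepsilon)$. Lichev [6, Theorem 1.1] stated the following, and conjectured it for all $\delta>-m$.

> **Statement L.** For every $m\ge1$ and $\delta\in(-m,0)$, almost surely $\chi_\infty=m+1$.

His argument constructs a family of $(m+1)$-chromatic graphs and applies the second moment method to the subgraph counts of Garavaglia and Stegehuis [3]. I know of no other proof and no earlier refutation. Section 5 identifies a gap in that argument.

### Results

**Theorem 1 (where the statement holds).** For all $m\ge1$ and $\delta>-m$, almost surely $G_t$ eventually contains a clique on
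$$\min\{m+1,\ \lfloor m/a\rfloor+2\}$$
vertices. In particular, $\chi_\infty=m+1$ almost surely whenever $(m-1)(m+\delta)\le m$.

This covers all of Statement L for $m\le2$. For each $m\ge3$ it covers $-m<\delta\le-m+1+\frac1{m-1}$.

**Theorem 2 (where it fails).**

**(i)** If $m\ge10^4$ and $\delta\ge5-m$, then $\mathbb P(\chi_\infty\le0.96\,m)\ge0.9$.

**(ii)** As $m\to\infty$, uniformly in $\delta>-m$, with probability $1-O(1/\log^2m)$,
$$\chi_\infty\le\frac{m}{m+\delta}+(1+o(1))\frac{m}{\log m}.$$

Part (i) refutes Statement L, its "asymptotically almost surely" version, and the conjecture in [6]. For these parameters $\chi_\infty$ is not even deterministic, since the first $m+1$ vertices form a clique with positive probability.

Together the theorems give a corrected statement.

**Corollary 3.** As $m\to\infty$, uniformly in $\delta>-m$, with probability tending to $1$,
$$\chi_\infty=\frac{m}{\max\{1,m+\delta\}}+O\!\left(\frac m{\log m}\right).$$
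For fixed $\varepsilon>0$ and large $m$, the assertion "$\chi_\infty=m+1$ almost surely" is true if $m+\delta\le1+\frac1{m-1}$, and false if $m+\delta\ge1+\frac{1+\varepsilon}{\log m}$.

Indeed, in the last case $m/a\le m-(1+\varepsilon-o(1))m/\log m$, so the bound in Theorem 2(ii) is below $m$. I do not determine the exact set of valid $\delta$ for any fixed $m\ge3$.

### What is new and what is borrowed

Theorem 2 and Corollary 3 are the new results. The proof of Theorem 1 replaces the construction and second moment computation of [6] by one application of Borel–Cantelli. Its mechanism, that any $k\le\min\{m,1/\alpha\}$ vertices acquire a common neighbour, is not new: it underlies Siu's theorem on the homotopy-connectedness of the clique complex [8].

The urn representation in Section 2 is due to Berger, Borgs, Chayes and Saberi [2], and is used for this model in [3]. Colouring greedily and then treating a sparse remainder separately is a classical approach for binomial random graphs; see [4, 7]. The greedy independent set in attachment graphs was studied in [1].

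## 2. Making the edges independent

For $i\ge2$ put $T_i=ai+m(i-2)$. Let $\psi_1=1$, and let $\psi_i\sim\operatorname{Beta}(a,T_i-a)$, for $i\ge2$, be independent. Write $\psi=(\psi_i)_{i\ge1}$.

**Lemma 4 (urn representation [2]).** The process can be constructed so that, given $\psi$, all edges choose their endpoints independently, and each edge sent by $t$ lands on $i<t$ with probability
$$p_{ti}=\psi_i\prod_{i<j<t}(1-\psi_j).$$

*Proof.* Let $w(i)$ be the current degree of $i$ plus $\delta$, and extend $w$ additively to sets. To place an edge sent by $t\ge3$, scan $i=t-1,t-2,\dots,1$, stopping at $i$ with probability $w(i)/w([i])$. By telescoping, this selects $i$ with the required probability $w(i)/w([t-1])$.

For $i\ge2$, the pair $(w(i),w([i-1]))$ equals $(a,T_i-a)$ in $G_i$. Afterwards it changes only when a scan reaches $i$. The first coordinate increases by one if the scan stops there, and the second does otherwise.

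Thus the decisions at $i$ are successive draws from a Pólya urn, and the urns for different $i$ can be run independently in advance. The draws of a Pólya urn started at $(u,v)$ are conditionally independent coin tosses with a $\operatorname{Beta}(u,v)$ success probability. ∎

A scan from $t$ ends in $[s]$ exactly when it passes all vertices between $s$ and $t$. Hence
$$\sum_{i\le s}p_{ti}=\prod_{s<j<t}(1-\psi_j)\qquad(1\le s<t).\tag{1}$$

For $i\ge2$, the Beta moments are $\mathbb E\psi_i^k=\prod_{l=0}^{k-1}\frac{a+l}{T_i+l}$. We have $a/T_i\le1/i$. For $1\le l\le m$ we also have $2(T_i+l)\ge ai+2l(i-1)\ge(a+l)i$. Therefore
$$\mathbb E\psi_i=\frac{a}{(m+a)i-2m}\ge\frac\alpha i,\qquad \mathbb E\psi_i^2\le\frac2{i^2},\qquad \mathbb E\psi_i^4\le\frac8{i^4},\tag{2}$$
where the last bound assumes $m\ge3$. In particular, $\sum_{i\ge2}\mathbb E\psi_i^2\le2$.

## 3. Proof of Theorem 1

By (2), the series $\sum_j\psi_j^2$ converges almost surely. So does $\sum_j(\psi_j-\mathbb E\psi_j)$, whose terms are independent and centred with summable variances. Also $\mathbb E\psi_j=\alpha/j+O(j^{-2})$, and $0<\psi_j<1$ for $j\ge2$. Hence, almost surely,
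$$\sum_{2\le j<t}\log(1-\psi_j)=-\alpha\log t+O(1).$$
Condition on such a $\psi$. There is then $\kappa>0$ such that $p_{ti}\ge\kappa\psi_it^{-\alpha}$ for all $i<t$.

Let $k=\min\{m,\lfloor m/a\rfloor+1\}$, so that $k\alpha\le1$. Fix vertices $i_1,\dots,i_l$ with $l\le k$. For $t$ larger than all of them, consider the event that the first $l$ edges sent by $t$ land on $i_1,\dots,i_l$ respectively. These events are independent, and their probabilities are at least a positive constant times $t^{-l\alpha}\ge1/t$. By the second Borel–Cantelli lemma, almost surely one of them occurs.

There are countably many choices of $i_1,\dots,i_l$. So almost surely every set of at most $k$ vertices acquires a common neighbour. Starting from one vertex and adding a common neighbour $k$ times produces a clique on $k+1$ vertices. ∎

## 4. Proof of Theorem 2

Both parts follow from one estimate.

**Proposition 5.** Let $m\ge3$ and $\delta>-m$. Suppose that positive integers $K,r$ and reals $\lambda\ge4$ and $\eta\in(0,1)$ satisfy
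$$2\exp\!\left(-Ke^{-m/K}\right)\le\eta^3,\qquad \eta^r\le e^{-4\lambda m}.\tag{3}$$
Then
$$\mathbb P\left(\chi_\infty>K+r+\frac ma+9\right)\le\frac{10}{\lambda^2}+2\eta+2e^{-m}.$$

Let $c$ be the greedy colouring: $c(t)$ is the least positive integer not used on an older neighbour of $t$. Define the remainder
$$R=\{t:c(t)>K+r\}.$$
We show that an edge rarely lands on a colour above $K$. A vertex of $R$ must send $r$ such edges, so membership of $R$ is extremely unlikely. A union bound then shows that $R$ can be recoloured with at most $m/a+9$ colours.

Let $\mathcal F_t$ be generated by the whole sequence $\psi$ and the endpoints of the edges sent by vertices up to $t$.

### 4.1. Edges rarely land on high colours

For $t\ge2$, let
$$x_t=\sum_{i<t:\ c(i)>K}p_{ti}.$$
Given $\mathcal F_{t-1}$, this is the probability that a specified edge sent by $t$ lands on a colour above $K$.

**Lemma 6.** Under (3), the event $Q=\{x_t\le2\eta\text{ for all }t\ge2\}$ has probability at least $1-2\eta$.

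*Proof.* Put $I_t=\mathbf 1\{c(t)>K\}$ and $\pi_t=\mathbb E[I_t\mid\mathcal F_{t-1}]$. Given $\mathcal F_{t-1}$, the edges sent by $t$ sample $m$ colours independently from one distribution. Let $q_j$ be the probability of colour $j$. We have $I_t=1$ exactly when all of the colours $1,\dots,K$ are sampled.

Replace the number of samples by an independent Poisson variable $N$ of mean $m$. The counts of the different colours then become independent. More samples can only help, and $\mathbb P(N\ge m)\ge1/2$ because the integer $m$ is a median of $N$. Thus
$$\pi_t\le2\prod_{j=1}^K(1-e^{-mq_j})\le2\exp\Big(-\sum_{j=1}^Ke^{-mq_j}\Big)\le2\exp\!\left(-Ke^{-m/K}\right)\le\eta^3.$$
The third inequality uses convexity and $\sum_jq_j\le1$.

We have $x_2=0$ and $x_{t+1}=(1-\psi_t)x_t+\psi_tI_t$. Define
$$y_2=0,\qquad y_{t+1}=(1-\psi_t)y_t+\psi_t(I_t-\pi_t).$$
By induction, $x_t\le y_t+\eta^3$. Moreover, $\mathbb E[y_{t+1}^2\mid\mathcal F_{t-1}]\le y_t^2+\eta^3\psi_t^2$. Hence
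$$Z_t=y_t^2+\eta^3\sum_{i\ge t}\psi_i^2$$
is a nonnegative supermartingale for $(\mathcal F_{t-1})_{t\ge2}$, with $\mathbb EZ_2\le2\eta^3$.

If $x_t>2\eta$, then $y_t>\eta$, and so $Z_t>\eta^2$. By the maximal inequality, the probability that this ever happens is at most $2\eta$. ∎

### 4.2. A bound on the attachment probabilities

Put
$$\theta=\min\{\alpha,1/8\},\qquad g_s(i)=\min\{1,(s/i)^\theta\}.$$
The next lemma lets us extract a factor $g_s$ from both ends of every edge inside a set of size $s$.

**Lemma 7.** Let $m\ge3$ and $\lambda\ge4$. With probability at least $1-10/\lambda^2$, the sequence $\psi$ has the following property. For every $s\ge1$, every set $S$ of $s$ vertices, and every $t$,
$$1+\sum_{i\in S,\ i<t}\frac{p_{ti}}{g_s(t)g_s(i)}\le e^{3\lambda}.\tag{4}$$

*Proof.* By Kolmogorov's inequality, except with probability $2/\lambda^2$, all partial sums of $\sum_{j\ge2}(\psi_j-\mathbb E\psi_j)$ have absolute value at most $\lambda$. In that case (2) gives $\sum_{i<j<t}\psi_j\ge\alpha\log\frac t{i+1}-2\lambda$. With $B=2e^{2\lambda}$, it follows that
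$$\prod_{i<j<t}(1-\psi_j)\le B(i/t)^\theta\qquad(1\le i<t).\tag{5}$$

Next let $Y_s=\sum_{i>s}\sqrt i\,\psi_i^2$. By (2), $\mathbb EY_s\le4/\sqrt s$ and $\operatorname{Var}Y_s\le4/s^2$. Chebyshev's inequality gives
$$\mathbb P\left(Y_s>\frac{4+\lambda}{\sqrt s}\right)\le\frac4{\lambda^2s}.$$
Sum this over $s=1,2,4,\dots$. Since $Y_s$ decreases in $s$ and $\sqrt2(4+\lambda)\le3\lambda$, we find that, except with probability $8/\lambda^2$,
$$\sqrt s\,Y_s\le3\lambda\qquad\text{for all }s\ge1.\tag{6}$$

Assume (5) and (6). If $t\le s$, the left side of (4) is at most $2$. So let $t>s$. By (1) and (5), the terms with $i\le s$ contribute at most $B$. By (5), a term with $s<i<t$ is at most
$$B\psi_i(i/t)^\theta(t/s)^\theta(i/s)^\theta=B\psi_i(i/s)^{2\theta}\le B\psi_i(i/s)^{1/4}.$$
There are at most $s$ such terms. By Cauchy–Schwarz and (6), their sum is at most $B(\sqrt s\,Y_s)^{1/2}\le B\sqrt{3\lambda}$. Finally, $1+B(1+\sqrt{3\lambda})\le e^{3\lambda}$ for $\lambda\ge4$. ∎

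### 4.3. Recolouring the remainder

*Proof of Proposition 5.* Put $D=\lceil1/\theta\rceil+1$. Since $1/\theta=\max\{8,1+m/a\}$, we have $D\le m/a+9$. We may assume $D\le m$, since otherwise the bound $\chi_\infty\le m+1$ suffices.

Call a finite nonempty set $S$ *bad* if $S\subseteq R$ and $S$ induces a multigraph of minimum degree at least $D$. If there is no bad set, every finite subset of $R$ is $D$-colourable: delete a vertex of degree less than $D$ and use induction. Using $D$ fresh colours on $R\cap[t]$ then gives $\chi(G_t)\le K+r+D$ for every $t$.

Fix $\psi$ with the property in Lemma 7, and write $\mathbb P_\psi$ for probability given $\psi$. By Lemmas 6 and 7, it suffices to prove
$$\mathbb P_\psi(Q\text{ holds and some set is bad})\le2e^{-m}.\tag{7}$$

Fix a set $S$ of size $s$. We may assume $1\notin S$, because $c(1)=1$. A *pattern* $F$ on $S$ lists some of the $ms$ edges sent by vertices of $S$, and prescribes for each listed edge an older endpoint in $S$. We regard $F$ as a multigraph on $S$, and take products over its edges with multiplicity. The pattern *occurs* if all listed edges land as prescribed.

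**Step 1: one pattern.** Put $\beta=\binom mr(2\eta)^r\le4^m\eta^r$. We claim that
$$\mathbb P_\psi(Q,\ S\subseteq R,\ F\text{ occurs})\le\beta^s\prod_{(t\to i)\in F}p_{ti}.\tag{8}$$

For $t\in S$, let $A_t\in\mathcal F_t$ be the event that $x_t\le2\eta$, that $S\cap[t]\subseteq R$, and that the listed edges sent by $t$ land as prescribed.

Condition on $\mathcal F_{t-1}$. The event $A_t$ is impossible unless $x_t\le2\eta$ and $S\cap[t-1]\subseteq R$, so assume both. The prescribed endpoints then have colours above $K+r$. For $t$ to belong to $R$, its edges must hit each of the colours $K+1,\dots,K+r$. Thus at least $r$ of its *unlisted* edges must land on colours above $K$. This has probability at most $\binom mr x_t^r\le\beta$, and is independent of the listed edges. Therefore
$$\mathbb P_\psi(A_t\mid\mathcal F_{t-1})\le\beta\prod_{i:\ (t\to i)\in F}p_{ti}.$$
The event in (8) implies every $A_t$ with $t\in S$, so successive conditioning proves (8).

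**Step 2: one set.** If $S$ is bad, some pattern of minimum degree at least $D$ occurs. Since $g_s\le1$, every such pattern satisfies
$$\prod_{(t\to i)\in F}p_{ti}\le\prod_{v\in S}g_s(v)^D\prod_{(t\to i)\in F}\frac{p_{ti}}{g_s(t)g_s(i)}.$$
In a pattern, each edge is either unlisted or assigned an endpoint. So the sum of the last product over *all* patterns on $S$ is
$$\prod_{t\in S}\Big(1+\sum_{i\in S,\ i<t}\frac{p_{ti}}{g_s(t)g_s(i)}\Big)^m,$$
which is at most $e^{3\lambda ms}$ by (4). Consequently,
$$\mathbb P_\psi(Q,\ S\text{ is bad})\le(\beta e^{3\lambda m})^s\prod_{v\in S}g_s(v)^D.\tag{9}$$

**Step 3: all sets.** Since $\theta D\ge1+\theta$,
$$\sum_{v\ge1}g_s(v)^D\le s+\int_s^\infty(s/x)^{1+\theta}\,dx=s(1+1/\theta)\le sD\le sm.$$
It follows that
$$\sum_{|S|=s}\ \prod_{v\in S}g_s(v)^D\le\frac{(sm)^s}{s!}\le(em)^s.$$
By (3), the bound $em\,4^m\le e^{3m}$, and $\lambda\ge4$,
$$em\,\beta e^{3\lambda m}\le em\,4^me^{-\lambda m}\le e^{-m}.$$
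Summing (9) over all finite nonempty $S$ therefore gives at most $\sum_{s\ge1}e^{-ms}\le2e^{-m}$. This proves (7). ∎

### 4.4. Choosing the parameters

*Proof of Theorem 2(i).* Let $m\ge10^4$ and $a\ge5$. Take
$$K=\lceil m/2\rceil,\qquad r=\lceil m/4\rceil,\qquad\eta=e^{-200},\qquad\lambda=12.$$
Then $Ke^{-m/K}\ge5000e^{-2}>676$ and $\eta^r\le e^{-50m}$, so (3) holds. The number of colours in Proposition 5 is at most
$$\frac m2+\frac m4+\frac m5+11\le0.96\,m.$$
The failure probability is at most $10/144+2e^{-200}+2e^{-m}<0.1$. ∎

*Proof of Theorem 2(ii).* Let $m$ be large and put $L=\log m$. Take
$$K=\left\lceil\frac m{L-5\log L}\right\rceil,\qquad r=\left\lceil\frac{16m}{L^3}\right\rceil,\qquad\eta=e^{-L^4/4},\qquad\lambda=L.$$
Then $Ke^{-m/K}\ge(m/L)(L^5/m)=L^4$ and $\eta^r\le e^{-4Lm}$, so (3) holds. We have $K+r+9=(1+o(1))m/L$, and the failure probability is $O(L^{-2})$. None of these choices depends on $\delta$. ∎

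## 5. The gap in the original argument

The proofs above do not depend on this section.

The argument in [6] fixes an $(m+1)$-chromatic graph $H$, say on $h$ vertices. It forms $S_n(H)$ by giving each pair of vertices of $H$ an additional $n$ common neighbours. It then estimates the first two moments of the number of copies of $S_n(H)$, letting first $t\to\infty$ and then $n\to\infty$.

The second limit requires the constants in Corollaries 3.4 and 3.5 of [6] to be independent of $n$, and they are declared there to be absolute. However, the underlying result [3, Theorem 2.2] concerns one fixed graph, and its constants depend on that graph.

In particular, replacing sums over vertex positions by integrals is not uniform in $n$. For fixed $b>0$ and $h\ge2$,
$$\int_{1\le u_1<\dots<u_h}\prod_{j=1}^hu_j^{-bn}\,du=\Theta(n^{-h}),$$
whereas the corresponding sum over integers $1\le u_1<\dots<u_h$ is exponentially small in $n$. The passage $n\to\infty$ in Section 4 of [6] is therefore unjustified, and Theorem 2 shows that it cannot be repaired in general.
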